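\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\convweak}{\ \stackrel{\rm (d)}{\longrightarrow}\ }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{The largest eigenvalue of the principal minors of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit law of the largest eigenvalue among all $k\times k$ principal minors of a large
random matrix, for every fixed $k$. We treat Gaussian Wigner matrices with any diagonal variance
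$a$, and sample covariance matrices with i.i.d.\ sub-Gaussian data of any kurtosis, for which we
also obtain the limit law of the restricted isometry constant. Earlier limit laws required $k=2$ or
$a=2$. The main case is $a>2$, where the best minors overlap heavily and a non-Gumbel limit was
expected. We prove that their largest eigenvalues converge to a Poisson cascade with $k$ levels,
and that the maximum is nevertheless asymptotically Gumbel, with explicit normalizing constants.
The proof builds a minor one column at a time. At each step an elliptical vector must have a large
norm, and is therefore localized near its main axis.
\end{abstract}

AMS Classification (2020): 60B20 60G70 60F05

\section{Introduction}

Let $Z=(Z_{ij})_{i,j\geq1}$ be a symmetric array whose entries on and above the diagonal are
independent centered Gaussian variables, with variance $1$ off the diagonal and $a\geq0$ on the
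diagonal. For a symmetric matrix $A$, write $\lambda(A)$ for its largest eigenvalue and $A_S$ for its
principal minor with indices in $S$. Fix $k\geq2$ and set $[n]=\{1,\dots,n\}$. This paper is about
the fluctuations, as $n\to\infty$, of
\begin{align}
  M_{n,k}(A)=\max_{S\subset[n],\ |S|=k}\lambda(A_S)\;,
\end{align}
when $A$ is the deformed Gaussian orthogonal ensemble $Z_{[n]}$ or a centered and scaled sample
covariance matrix. This is the maximum of $v'Av$ over unit vectors with at most $k$ nonzero
coordinates. It is the objective of sparse principal component analysis, and it determines the
restricted isometry constants of compressed sensing. We measure it against the usual location
$b=b_n\sim\sqrt{2\log n}$ of a Gaussian maximum, defined by
\begin{align}
  \label{eq:b}
  n\,\rme^{-b^2/2}=\sqrt{2\pi}\,b\;.
\end{align}

Cai, Jiang and Li \cite{CJL} proved that $M_{n,k}(Z)/b\to\sqrt{a+2k-2}$ in probability if $a\leq2$.
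They also treated Gaussian Wishart matrices, and other entries were considered in \cite{HKF}. The
first order for $a>2$ was found only recently, by Dong, Jiang, Pham and Yao \cite{DJPY}. They showed
that $M_{n,k}(Z)/b\to\gamma_k$, where
\begin{align}
  \label{eq:gamma}
  \gamma_1=\sqrt a\;,\qquad
  \gamma_m=\gamma_{m-1}+\frac{2}{\gamma_{m-1}+\sqrt{\gamma_{m-1}^2+4-a}}\;,
\end{align}
and that the optimal matrices of successive sizes are nested.

Limit laws have been obtained in two cases. For $a=2$, where the ensemble is orthogonally invariant,
Feng, Tian, Wei and Yao \cite{FTWY} proved convergence to the Gumbel law for every $k$. For $k=2$,
where $\lambda(A_S)$ has a closed form, Jiang and Qi \cite{JQ} treated all $a$, as well as Wishart
matrices. They found the Gumbel law for $a\leq2$, and for $a>2$ a limit which they describe as a new
distribution. To our knowledge the problem was open whenever $k\geq3$ and $a\neq2$. The case $a>2$ is
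singled out in \cite{DJPY} as the substantially harder one, and as one where the Gumbel law may fail.

We solve the problem for all $k$ and $a$. For $a>2$ we prove that
\begin{align}
  \label{eq:main}
  b\,\{M_{n,k}(Z)-\gamma_kb\}\convweak w_1G+c_k\;,
\end{align}
where $G$ is a standard Gumbel variable and $w_1$, $c_k$ are explicit. So the type of the limit law
does not change at $a=2$, even for $k=2$; we return to this point in Section~\ref{sec:k2}. The
normalization does change, and so does the joint law of the best minors, which is no longer Poisson.

Here is the reason why the problem can be solved. Add a column $z$ and a diagonal entry $y$ to a
symmetric matrix $C$. For $t>\lambda(C)$, the Schur complement formula gives
\begin{align}
  \label{eq:schur}
  \lambda\begin{pmatrix}C&z\\z'&y\end{pmatrix}>t
  \quad\Longleftrightarrow\quad |(t-C)^{-1/2}z|^2>t-y\;.
\end{align}
If $z$ is standard Gaussian, the right hand side asks that an elliptical vector have a large norm.
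In their work on the diameter of a random cloud, Demichel, Ferm\'in and Soulier \cite{DFS} showed that
such a vector is localized near its main axis. The other axes enter the tail only through a factor
$\prod_{q\geq2}\{\lambda_1/(\lambda_1-\lambda_q)\}^{1/2}$, where the $\lambda_q$ are the eigenvalues
of the covariance matrix. They used this to turn a maximum over dependent pairs into a functional of
Poisson points. In (\ref{eq:schur}), their principle says that the new column lines up with the top
eigenvector of $C$. As a result, only one fluctuation of $C$ is passed on to the larger matrix, that
of $\lambda(C)$. The largest eigenvalues of nested minors thus form, in the limit, a branching Markov
chain which can be written down.

The paper is arranged as follows. Section~\ref{sec:one} describes one Gaussian minor with a large
eigenvalue. Section~\ref{sec:max} contains the limit theorems, first for $a>2$ and then for $a\leq2$.
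It also shows that for $a>2$ the best minor can be found by reading $O(n)$ entries.
Section~\ref{sec:wishart} deals with sample covariance matrices and restricted isometry constants,
and Section~\ref{sec:further} with correlation matrices and the questions that remain. Two
deterministic lemmas are proved in Section~\ref{sec:lemmas}.

\section{The largest eigenvalue of one Gaussian minor}
\label{sec:one}

We write $|x|$ for the Euclidean norm of a vector and $\|B\|$ for the largest modulus of an entry of
a matrix. Distances between matrices refer to $\|\cdot\|$. For $x=(x_1,\dots,x_m)$ with $x_j\in\R^j$,
let $B(x)$ be the symmetric $m\times m$ matrix whose $j$-th column, down to the diagonal, is
$(x_{j,1},\dots,x_{j,j-1},\sqrt a\,x_{j,j})$. We call the $x_j$ the \emph{reduced columns} of $B(x)$.
Then $Z_{[m]}$ has the law of $B(X)$ with $X$ standard Gaussian, and
\begin{align}
  \label{eq:h}
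  v'B(x)v=\sum_j\langle x_j,h_j(v)\rangle\;,\qquad
  h_j(v)=(2v_1v_j,\dots,2v_{j-1}v_j,\sqrt a\,v_j^2)\;.
\end{align}

\subsection{Case $a>2$: adding one column}

Let $\gamma_m$ be as in (\ref{eq:gamma}). Set $\delta_1=2/\sqrt a$ and
$\delta_m=\gamma_m-\gamma_{m-1}$ for $m\geq2$. Since $\delta_2=2/(\sqrt a+2)$ and $\gamma_m$
increases, the sequence $\delta_m$ is strictly decreasing. Solving (\ref{eq:gamma}) for
$\gamma_{m-1}$ in terms of $\delta_m$ gives
\begin{align}
  \label{eq:gamma-delta}
  \gamma_m=\frac1{\delta_m}+\frac{a\delta_m}4\;,
\end{align}
and this also holds for $m=1$. Define
\begin{align*}
  \zeta_m=\sqrt{1-\frac{a\delta_m^2}4}\;,\quad \mu_m=\frac{(a-2)\delta_m}2\;,\quad
  \alpha_m=\frac{\zeta_m^2}{2\delta_m}\;,\quad \beta_m=\alpha_m+\frac{\delta_m}2\;,\quad
  \tau_m=\frac{\alpha_m}{\beta_m}\;.
\end{align*}
Thus $\zeta_1=\alpha_1=\tau_1=0$ and $\beta_1=1/\sqrt a$, while $\zeta_m>0$ and $0<\tau_m<1$ for
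$m\geq2$. By (\ref{eq:gamma-delta}), $2\beta_m=\gamma_m-\mu_m$ for $m\geq1$, and for $m\geq2$,
\begin{align}
  \label{eq:identities}
  2\alpha_m=\gamma_m-\frac{a\delta_m}2=\gamma_{m-1}-\mu_m\;,\qquad
  \beta_m\gamma_m-\alpha_m\gamma_{m-1}=1\;.
\end{align}

We now define the matrices near which large minors are localized. Let $\mcb_1$ consist of the
$1\times1$ matrix $\sqrt a=a\delta_1/2$, and let
\begin{align*}
  \mcb_m=\left\{\begin{pmatrix}C&\zeta_mv\\ \zeta_mv'&a\delta_m/2\end{pmatrix}\ :\
  C\in\mcb_{m-1}\;,\ Cv=\gamma_{m-1}v\;,\ |v|=1\right\}\;.
\end{align*}
On the span of $(v,0)$ and $(0,1)$, such a matrix has the eigenvalues $\gamma_m$ and $\mu_m$, by
(\ref{eq:identities}). On the orthogonal complement it acts as $C$. By induction, $\mcb_m$ is finite
and its elements have the following properties.
\begin{itemize}
\item The eigenvalues are $\gamma_m,\mu_2,\dots,\mu_m$. The largest is $\gamma_m$. It is simple, with
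  unit eigenvector $(\sqrt{\tau_m}\,v,\sqrt{1-\tau_m})$.
\item No entry vanishes. The diagonal entries $a\delta_j/2$ are positive and distinct.
\end{itemize}
Finally, set $K_1=1$ and
\begin{align}
  \label{eq:K}
  K_m=\frac2{\zeta_m}\prod_{i=2}^{m-1}\left(\frac{\gamma_m-\mu_i}{\gamma_{m-1}-\mu_i}\right)^{1/2}\;,
  \qquad m\geq2\;.
\end{align}

\begin{theorem}
  \label{theo:border}
  Let $a>2$, $m\geq2$ and $x\in\R$. Let $C_n$ be deterministic symmetric matrices of size $m-1$ such
  that $\mathrm{dist}(C_n/b,\mcb_{m-1})\to0$ and $b\{\lambda(C_n)-\gamma_{m-1}b\}\to s$. Let $C_n^+$
  be obtained by adding to $C_n$ the last row and column of $Z_{[m]}$. Then
  \begin{align}
    \label{eq:border}
    \lim_{n\to\infty}n\,\pr\big(\lambda(C_n^+)>\gamma_mb+x/b\big)=K_m\,\rme^{\alpha_ms-\beta_mx}\;,
  \end{align}
  and conditionally on this event, $\mathrm{dist}(C_n^+/b,\mcb_m)\to0$ in probability.

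  Moreover, there is $\epsilon_0>0$ such that the probability in (\ref{eq:border}) is $O(1/n)$,
  uniformly over all $C_n$ with $\mathrm{dist}(C_n/b,\mcb_{m-1})\leq\epsilon_0$ and
  $b\{\lambda(C_n)-\gamma_{m-1}b\}$ in a given bounded set.
\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item The product in (\ref{eq:K}) is the one in \cite[Theorem~2.1]{DFS}, for the covariance matrix
  $(\gamma_m-C)^{-1}$ with $C\in\mcb_{m-1}$. Here the threshold is random and the covariance depends
  on $n$, so we give a direct proof.
\item By (\ref{eq:b}), $n\pr(Z_{11}>\gamma_1b+x/b)\to\rme^{-\beta_1x}$. So the result also holds for
  $m=1$, with $C_n$ empty.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:border}]
Let $\nu_1\geq\dots\geq\nu_{m-1}$ be the eigenvalues of $C_n$. Put $t=\gamma_mb+x/b$,
$\Delta=t-\nu_1$ and $\rho_i=\Delta/(t-\nu_i)$. Under either set of hypotheses, with $\epsilon_0$
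small, $\Delta\sim\delta_mb$ and the $\rho_i$, $i\geq2$, stay in a compact subset of $(0,1)$. Let $y$
be the new diagonal entry and let $z_1,\dots,z_{m-1}$ be the coordinates of the new column in an
orthonormal eigenbasis of $C_n$. By (\ref{eq:schur}), the event of interest is
\begin{align*}
  z_1^2>H\;,\qquad\text{where}\quad H=\Delta(t-y)-\sum_{i\geq2}\rho_iz_i^2\;.
\end{align*}
Write $\pr(z_1^2>h)=\rme^{-h/2}\psi(h)$. Then $\psi\leq1$ on $\R$, $\psi(h)\leq\sqrt{2/(\pi h)}$ for
$h>0$, and $\psi(h)\sim\sqrt{2/(\pi h)}$ at infinity. Let $\tilde\pr$ have density proportional to
$\rme^{-H/2}$ with respect to $\pr$. Computing $\esp[\rme^{-H/2}]$, we get
\begin{align}
  \label{eq:tilt}
  \pr(z_1^2>H)=\exp\Big(-\frac{\Delta t}2+\frac{a\Delta^2}8\Big)\prod_{i\geq2}(1-\rho_i)^{-1/2}\
  \tilde\esp[\psi(H)]\;.
\end{align}
Under $\tilde\pr$, the variables $y-a\Delta/2$ and $z_i$, $i\geq2$, are independent centered Gaussian
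with variances $a$ and $(1-\rho_i)^{-1}$. Hence $H/b^2$ tends in probability to
$\delta_m(\gamma_m-a\delta_m/2)=\zeta_m^2$, and $\tilde\pr(H<\zeta_m^2b^2/2)=O(\rme^{-cb^2})$ for some
$c>0$. It follows that
\begin{align}
  \label{eq:L1}
  b\,\psi(H)\to\sqrt{2/\pi}\,/\zeta_m\quad\text{in }L^1(\tilde\pr)\;.
\end{align}
If $\nu_1=\gamma_{m-1}b+s_n/b$, then $\Delta=\delta_mb+(x-s_n)/b$. By (\ref{eq:gamma-delta}) and
(\ref{eq:identities}),
\begin{align*}
  \frac{\Delta t}2-\frac{a\Delta^2}8=\frac{b^2}2+\beta_mx-\alpha_ms_n+O(b^{-2})\;.
\end{align*}
With (\ref{eq:b}) and (\ref{eq:tilt}), this proves the uniform bound. It also proves
(\ref{eq:border}), because $1-\rho_i=(\nu_1-\nu_i)/(t-\nu_i)$ and, in that case, $\nu_i/b\to\mu_i$
for $i\geq2$.

By (\ref{eq:L1}), the conditional law of $(y,z_2,\dots,z_{m-1})$ given $z_1^2>H$ is within $o(1)$, in
total variation, of its law under $\tilde\pr$. So, conditionally, $y/b\to a\delta_m/2$, $z_i/b\to0$
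for $i\geq2$, and then $|z_1|/b\to\zeta_m$. The top eigenvector depends continuously on the matrix
near $\mcb_{m-1}$, up to sign. The localization follows.
\end{proof}

\subsection{Case $a\leq2$: the whole minor}

In this case there is no need to proceed column by column. Put $\bar\gamma=\sqrt{a+2k-2}$ and
$\sigma=\bar\gamma/\sqrt k$. Let $V$ be uniformly distributed on $\{\pm k^{-1/2}\}^k$ if $a<2$, and on
the unit sphere of $\R^k$ if $a=2$. Let $\bar\Phi$ be the standard Gaussian survival function.

\begin{proposition}
  \label{prop:small-a}
  Let $0\leq a\leq2$. As $t\to\infty$,
  \begin{align*}
    \pr(\lambda(Z_{[k]})>t)\sim
    \begin{cases}
      \big(\frac{4k}{2-a}\big)^{(k-1)/2}\,\bar\Phi(t/\sigma)&\text{if }a<2\;,\\[1ex]
      \frac{2^{(1-k)/2}}{\Gamma(k/2)}\,t^{k-2}\,\rme^{-t^2/4}&\text{if }a=2\;.
    \end{cases}
  \end{align*}
  Conditionally on this event,
  $Z_{[k]}/t\convweak\sigma^{-2}\{2VV'+(a-2)\,\mathrm{diag}(V_1^2,\dots,V_k^2)\}$.
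\end{proposition}

\begin{proof}
Let $h=(h_1,\dots,h_k)$ be as in (\ref{eq:h}). For a unit vector $v$,
$|h(v)|^2=2-(2-a)\sum v_i^4\leq\sigma^2$, with equality exactly on the support of $V$. Hence
$\lambda(B(x))\leq\sigma|x|$, with equality exactly in the directions of the corresponding $h(v)$.
Put $u=t/\sigma$. The event $\lambda(B(X))>t$ has probability at least $\bar\Phi(u)$, while
$\pr(|X|>(1+\epsilon)u)=o(\bar\Phi(u))$ for all $\epsilon>0$. So on this event $|X|/u\to1$ and $X/|X|$
approaches these directions, in conditional probability. Since
$B(h(v))=2vv'+(a-2)\,\mathrm{diag}(v_i^2)$, the last claim follows from invariance under changes of
signs if $a<2$, and under rotations if $a=2$.

For $a=2$ the tail is classical. The eigenvalues have density
$N_k^{-1}\prod_{i<j}|x_i-x_j|\,\rme^{-\sum x_i^2/4}$, with $N_k/N_{k-1}=2^{(k+1)/2}k\,\Gamma(k/2)$ by
Mehta's integral \cite[Section~2.5]{AGZ}. By dominated convergence, the density of the largest one is
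equivalent to $k(N_{k-1}/N_k)t^{k-1}\rme^{-t^2/4}$.

For $a<2$ there are $2^{k-1}$ directions, and they contribute equally. Fix one, $e=h(v)/\sigma$, write
$X=Te+Y$ with $Y\perp e$, and restrict to the cone $|Y|\leq\epsilon T$. The matrix $B(e)$ has the
eigenvalue $\sigma$ on $v$ and $\sigma-2/\sigma$ on $v^\perp$. Let $\Pi$ be the projection on
$v^\perp$. Second order perturbation theory gives
\begin{align*}
  \lambda(B(X))^2/\sigma^2=T^2+q(Y)+O(|Y|^3/T)\;,\qquad q(Y)=|\Pi B(Y)v|^2\;.
\end{align*}
For a unit vector $f\perp v$, the variance of $f'B(Y)v=f'B(X)v$ is
$1+(a-2)\sum f_i^2v_i^2=1-(2-a)/k$. Thus $q(Y)\leq\{1-(2-a)/k\}|Y|^2$ and
$\esp[\rme^{q(Y)/2}]=\{k/(2-a)\}^{(k-1)/2}$. For fixed $Y$, the probability of the event divided by
$\bar\Phi(u)$ tends to $\rme^{q(Y)/2}$. For small $\epsilon$, the event implies $T>u/2$ and
$T^2>u^2-\rho|Y|^2$ with $\rho<1$, so this ratio is $O(\rme^{\rho|Y|^2/2})$. Dominated convergence
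ends the proof.
\end{proof}

\section{Asymptotic behavior of the maximum over all minors}
\label{sec:max}

To cover covariance matrices at the same time, we work under the following assumption. It holds
trivially for $A=Z_{[n]}$.

\begin{assumption}
  \label{hypo}
  The law of the symmetric $n\times n$ matrix $A=A^{(n)}$ is invariant under simultaneous
  permutations of rows and columns. For each fixed $r$, there are a sequence $\varepsilon_n\to0$ and
  couplings of $A_{[r]}$ with $Z_{[r]}$ such that
  \begin{align*}
    \lim_{n\to\infty}n^r\,\pr\big(\|A_{[r]}-Z_{[r]}\|>\varepsilon_n/b\big)=0\;.
  \end{align*}
\end{assumption}

It is used in one way only. Every probability computed below concerns a fixed number $r$ of indices
and is multiplied by at most $n^r$. The event is defined by finitely many inequalities, on quantities
that move by $o(1)$ when the entries move by $o(1/b)$. Up to $o(n^{-r})$, its probability therefore
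lies between two Gaussian probabilities with slightly shifted thresholds. All our bounds and limits
are continuous in these thresholds. So we compute them as if $A$ were $Z_{[n]}$.

Following \cite{DJPY}, define the cost of a set of indices $U$ by
\begin{align*}
  I_U(B)=\frac1a\sum_{i\in U}B_{ii}^2+\sum_{i,j\in U,\ i<j}B_{ij}^2\;,
\end{align*}
without the first sum if $a=0$. Since $I_U(Z)$ is a $\chi^2$ variable, a union bound gives, for every
$\epsilon>0$,
\begin{align}
  \label{eq:cost}
  \lim_{n\to\infty}\pr\big(I_U(A/b)<|U|+\epsilon\text{ for all $U\subset[n]$ with $|U|\leq k$}\big)=1\;.
\end{align}

\subsection{Case $a>2$: nested minors}

Define the weights
\begin{align*}
  w_j=\frac1{\beta_j}\prod_{m=j+1}^k\tau_m\;,\qquad 1\leq j\leq k\;.
\end{align*}
Because $a>2$, the $\mu_j$ are strictly decreasing, and so are the weights:
\begin{align}
  \label{eq:decreasing}
  \frac{w_j}{w_{j-1}}=\frac{\beta_{j-1}}{\alpha_j}=\frac{\gamma_{j-1}-\mu_{j-1}}{\gamma_{j-1}-\mu_j}<1\;.
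\end{align}
For each $j\leq k$ and each $(i_1,\dots,i_{j-1})$, let $\{P_{i_1\dots i_{j-1}i},\,i\geq1\}$ be a Poisson
process on $\R$ with mean measure $\rme^{-x}\rmd x$, all these processes being independent. Our main
result is the following.

\begin{theorem}
  \label{theo:main}
  Let Assumption~\ref{hypo} hold with $a>2$. Then, as point processes on $(-\infty,\infty]$,
  \begin{align}
    \label{eq:cascade}
    \sum_{|S|=k}\delta_{b\{\lambda(A_S)-\gamma_kb\}}\convweak
    \sum_{i_1,\dots,i_k\geq1}\delta_{\sum_{j=1}^kw_j(P_{i_1\dots i_j}+\log K_j)}\;.
  \end{align}
  The processes built from $A$ and from $-A$ converge jointly, to independent limits. Moreover,
  $b\{M_{n,k}(A)-\gamma_kb\}\convweak w_1G+c_k$, where $\pr(G\leq x)=\rme^{-\rme^{-x}}$ and
  \begin{align}
    \label{eq:ck}
    c_k=\sum_{j=2}^k\Big\{w_j\log K_j+w_{j-1}\log\Gamma\Big(1-\frac{w_j}{w_{j-1}}\Big)\Big\}\;.
  \end{align}
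\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item The limit in (\ref{eq:cascade}) is a Poisson cascade in the sense of Ruelle \cite{Ruelle}.
  Bovier and Kurkova \cite{BK} obtained such cascades for the extremes of Derrida's generalized random
  energy model, and the control of partial sums in Step~2 below is borrowed from that theory. There
  the tree is part of the model. Here it is produced by the localization.
\item Given the first $k-1$ levels, the limit is a Poisson process with intensity proportional to
  $\rme^{-x/w_k}$. So the gap between the two best minors is asymptotically exponential with mean
  $w_k/b$, while the maximum fluctuates on the larger scale $w_1/b$. In particular the limit is not a
  Poisson process.
\item For $a=4$ and $k=3$, we get $\gamma_3=2.9$ and $(w_1,w_2,w_3)=(1.26,\,0.84,\,0.8)$.
\end{itemize}

The proof also locates the best minor. Consider the following variant of the greedy search of
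\cite{MWA}. Keep the $L$ indices with the largest diagonal entries. Then, $k-1$ times, add one index
to the kept sets in all possible ways, and keep the $L$ resulting sets with the largest
$\lambda(A_S)$. This search reads $O(kLn)$ entries of $A$.

\begin{corollary}
  \label{coro:search}
  Under the conditions of Theorem~\ref{theo:main}, let $S_n$ be a set which achieves $M_{n,k}(A)$,
  ordered by decreasing diagonal entries. Then $\mathrm{dist}(A_{S_n}/b,\mcb_k)\to0$ in probability,
  and the square of the $j$-th coordinate of the unit top eigenvector tends to
  $(1-\tau_j)\prod_{m=j+1}^k\tau_m$. The probability that the search finds $S_n$ tends to one as
  $n\to\infty$ and then $L\to\infty$.
\end{corollary}

\subsubsection{Case of the minors of size 2}
\label{sec:k2}

For $k=2$ we have $w_2=1$ and $w_1=1/\eta$, with
\begin{align*}
  \eta=\frac{\sqrt a+2}{a+\sqrt a}\;,\qquad\gamma_2=\sqrt a+\frac2{\sqrt a+2}\;,\qquad
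  K_2=\frac{\sqrt a+2}{(\sqrt a+1)^{1/2}}\;.
\end{align*}
The points $P_i$ describe the largest diagonal entries. Given these points, the number of pairs above
the level $x$ is Poisson with mean $K_2\rme^{-x}\Sigma$, where $\Sigma=\sum_i\rme^{P_i/\eta}$. So the
limit law is a mixture of Gumbel laws, which need not look like a Gumbel law. However, $\Sigma$ is
positive stable with index $\eta$, and its Laplace transform gives
\begin{align*}
  \lim_{n\to\infty}\pr\big(b\{M_{n,2}(A)-\gamma_2b\}\leq x\big)
  =\esp\big[\rme^{-K_2\rme^{-x}\Sigma}\big]=\exp\big\{-\Gamma(1-\eta)K_2^\eta\,\rme^{-\eta x}\big\}\;.
\end{align*}
By the convergence of types theorem, no affine normalization of $M_{n,2}$ has a nondegenerate limit of
another type. On this point our result disagrees with the description of the limit as a new,
non-Gumbel law in \cite{JQ,DJPY}. Our proof does not use the results of \cite{JQ}.

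\subsubsection{Proof of Theorem~\ref{theo:main}}

We need two deterministic lemmas. The value $\gamma_k$ and the nested structure in the first one are
due to \cite{DJPY}. We include a proof because we need the exact list of maximizers.

\begin{lemma}
  \label{lem:global}
  Let $a>2$ and let $B$ be a symmetric $k\times k$ matrix with $I_U(B)\leq|U|$ for all $U\subset[k]$.
  Then $\lambda(B)\leq\gamma_k$. In case of equality, $B\in\mcb_k$ after a permutation of the indices.
\end{lemma}

The second lemma uses polar coordinates for each column. Let $B^*\in\mcb_k$ have reduced columns
$x_j^*$; these are unit vectors. For a matrix $B$ with reduced columns $X_j$, put
\begin{align*}
  s_m=b\{\lambda(B_{[m]})-\gamma_mb\}\;,\qquad E_j=\frac{|X_j|^2-b^2}2\;,\qquad
  g_j=b\Big(\frac{X_j}{|X_j|}-x_j^*\Big)\;,
\end{align*}
and $D_m=\sum_{j\leq m}(|E_j|+|g_j|^2)$.

\begin{lemma}
  \label{lem:local}
  There are $c_0,C_0>0$ with the following property. For every $\kappa>0$ there is $\epsilon>0$ such
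  that $\|B/b-B^*\|<\epsilon$ implies
  \begin{align*}
    s_k\leq\sum_{j=1}^kw_jE_j+\kappa\sum_{j=1}^k|E_j|-c_0\sum_{j=1}^k|g_j|^2\;,\qquad
    \max_{m\leq k}|s_m|\leq C_0D_k\;.
  \end{align*}
\end{lemma}

Set $w_{k+1}=0$ and $w=\min_{m\leq k}(w_m-w_{m+1})$, which is positive by (\ref{eq:decreasing}). Let
$c'=\min(w/2,c_0)$ and $\kappa=c'/(4w_1+2)$. Fix $\epsilon>0$ as in Lemma~\ref{lem:local}. We also take
it small compared with $\epsilon_0$, with the moduli of the entries of the matrices of $\mcb_k$, and
with the gaps between their diagonal entries.

For a tuple $\bi=(i_1,\dots,i_m)$ of distinct indices, let $A_\bi$ be the minor taken in this order.
Call $\bi$ \emph{aligned} if $\mathrm{dist}(A_\bi/b,\mcb_m)<\epsilon$. A prefix of an aligned tuple is
aligned. The position of an index in an aligned tuple is determined by its diagonal entry, so a set
has at most one aligned ordering. Let $s(\bi)=(s_1,\dots,s_m)$ be computed from $B=A_\bi$, and let
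\begin{align*}
  \Xi_n=\sum_{\bi\text{ aligned of length }k}\delta_{s(\bi)}\;.
\end{align*}
Let $\Xi$ be the point process on $\R^k$ whose points, indexed by $(i_1,\dots,i_k)$, are given by
\begin{align}
  \label{eq:chain}
  s_0=0\;,\qquad s_m=\tau_ms_{m-1}+(P_{i_1\dots i_m}+\log K_m)/\beta_m\;.
\end{align}
In this tree, the children of a node with value $s$ at level $m-1$ form a Poisson process with density
$p_m(s,x)=K_m\beta_m\rme^{\alpha_ms-\beta_mx}$. The last coordinates of the points of $\Xi$ are the
points on the right hand side of (\ref{eq:cascade}).

\paragraph{Step 1: convergence on bounded sets.}
Let $\Xi_n^+=\Xi_n$ and let $\Xi_n^-$ be built in the same way from $-A$. We show that they converge to
independent copies of $\Xi$. Take bounded boxes $J_1,\dots,J_\ell$ in $\R^k$ and signs
$e_1,\dots,e_\ell$. Expand $\esp[\prod_l\Xi_n^{e_l}(J_l)]$ as a sum over families of $\ell$ tuples, and
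group the families according to which positions carry the same index. A pattern with $r$ distinct
indices contributes $n(n-1)\cdots(n-r+1)$ times a probability. This probability vanishes unless each
index always occurs with the same sign and in the same position, which we call its level. We then
reveal the indices by increasing level, each with its diagonal entry and its entries towards the
indices revealed before.

Suppose first that some index $i$ occurs with two different prefixes. For every index, choose one of
its prefixes. By the uniform bound of Theorem~\ref{theo:border}, the conditional probability that the
index extends this prefix as required is $O(1/n)$. The other prefix of $i$ contains an index $i'$ of
lower level which is not in the chosen one. Alignment forces $|A_{ii'}|\geq cb$ for some $c>0$. This
entry is independent of the past and of the entries used to extend the chosen prefix, so we gain a
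factor $o(1)$. The pattern contributes $o(1)$.

In the remaining patterns each index $i$ has a single prefix, so the indices form a forest. Let $m(i)$
be the level of $i$ and $i^-$ its parent. Let $\bi(i)$ be its ancestral line, ending with $i$, and let
$\sigma_i$ be the last coordinate of $s(\bi(i))$, computed with the appropriate sign. Consider $n^j$
times the law of the values $\sigma_i$ of the first $j$ indices, restricted to the event that their
lines are aligned and that these values lie in the prescribed intervals. We claim that this measure
converges weakly to the one with density
\begin{align}
  \label{eq:forest}
  \prod_ip_{m(i)}(\sigma_{i^-},\sigma_i)
\end{align}
on these intervals, where $\sigma_{i^-}=0$ for a root. We also claim that the limit is unchanged if
$\epsilon$ is replaced by any smaller positive number.

Both claims follow by induction on $j$. By the second one, up to a mass $o(1)$, the rescaled minor of
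the parent's line is within $o(1)$ of $\mcb_{m-1}$. The exceptional mass stays $o(1)$ after the next
step, by the uniform bound. On the rest, (\ref{eq:border}) gives the next factor $p_m$, uniformly in
the past since the sequence $C_n$ there is arbitrary. The localization statement of
Theorem~\ref{theo:border} gives the second claim for the new line.

So the moment converges to the sum, over forests, of the integrals of (\ref{eq:forest}). By the formula
for the factorial moments of a Poisson process, applied level by level, this is the corresponding
moment for two independent copies of $\Xi$. For a bounded box $J$, the count $\Xi(J)$ is dominated by
the $k$-th generation of a Galton--Watson tree with Poisson offspring. It has finite exponential
moments, so the method of moments applies and proves the convergence.

\paragraph{Step 2: the best minors come from a bounded set.}
We prove that for all $x\in\R$,
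\begin{align}
  \label{eq:tight}
  \lim_{R\to\infty}\liminf_{n\to\infty}\pr\left(
  \begin{array}{c}\text{every $k$-set $S$ with $\lambda(A_S)\geq\gamma_kb+x/b$ has}\\
  \text{an aligned ordering $\bi$, and $s(\bi)\in[-R,R]^k$}\end{array}\right)=1\;.
\end{align}
By (\ref{eq:cost}), Lemma~\ref{lem:global} and compactness, with probability tending to one all these
sets have an aligned ordering. Since $\mcb_k$ is finite, it is enough to fix $B^*\in\mcb_k$ and to
consider the tuples, of any length $m\leq k$, with $\|A_\bi/b-B^*_{[m]}\|<\epsilon$.

For such tuples $b/2\leq|X_j|\leq2b$. Let $\theta_j=X_j/|X_j|$ and let $\rmd\theta_j$ be the surface
measure. By (\ref{eq:b}), $n$ times the standard Gaussian law on $\R^j$ is
\begin{align*}
  (2\pi)^{(1-j)/2}\,b\,|X_j|^{j-2}\,\rme^{-E_j}\,\rmd E_j\,\rmd\theta_j
  \leq C\,\rme^{-E_j}\,\rmd E_j\ b^{j-1}\rmd\theta_j
\end{align*}
in this range. Moreover $\int\rme^{-\kappa|g_j|^2}b^{j-1}\rmd\theta_j$ is bounded in $n$. Put
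$T_m=E_1+\dots+E_m$. For $K>0$, the expected number of these tuples of length $m$ with
$T_m>K+\kappa D_m$ is therefore at most
\begin{align*}
  C^m\int\rme^{-K-\kappa D_m}\prod_{j\leq m}\rmd E_j\ b^{j-1}\rmd\theta_j\leq C'\rme^{-K}\;.
\end{align*}
Hence, outside an event of probability $kC'\rme^{-K}+o(1)$, each of our tuples of length $k$ satisfies
$T_m\leq K+\kappa D_k$ for all $m$. This implies $T_m\leq2(K+\kappa D_k)-|T_m|$. Summing by parts and
using $\sum|E_j|\leq2\sum|T_m|$, we get
\begin{align*}
  \sum_{j=1}^kw_jE_j=\sum_{m=1}^k(w_m-w_{m+1})T_m\leq2w_1(K+\kappa D_k)-\frac w2\sum_{j=1}^k|E_j|\;.
\end{align*}
By Lemma~\ref{lem:local} and the choice of $\kappa$, this yields $s_k\leq2w_1K-c'D_k/2$. If $s_k\geq x$,
then $D_k$, and with it every $|s_m|$, is bounded in terms of $K$ and $x$. This proves
(\ref{eq:tight}).

\paragraph{Step 3: conclusion.}
By Step~1 and (\ref{eq:tight}), the probability that $\Xi$ has a point with $s_k>x$ outside $[-R,R]^k$
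tends to zero as $R\to\infty$. So we may restrict $\Xi_n^\pm$ and their limits to $[-R,R]^k$, project on
the last coordinate, and let $n$ and then $R$ tend to infinity. This proves (\ref{eq:cascade}), jointly
for $A$ and $-A$, and hence the convergence of the largest point.

It remains to find the law of the largest point of the cascade. If $Y_i$ are i.i.d.\ and independent of
the $P_i$, the number of $i$ with $w_jP_i+Y_i>x$ is Poisson with mean
$\rme^{-x/w_j}\esp[\rme^{Y_1/w_j}]$. So $\max_i(w_jP_i+Y_i)$ has the law of
$w_jG+w_j\log\esp[\rme^{Y_1/w_j}]$. Apply this for $j=k-1,\dots,1$. At each step $Y_1$ is $w_{j+1}G$
plus a constant, and $\esp[\rme^{w_{j+1}G/w_j}]=\Gamma(1-w_{j+1}/w_j)$ is finite by
(\ref{eq:decreasing}). This gives (\ref{eq:ck}). \qed

\begin{proof}[Proof of Corollary~\ref{coro:search}]
By Theorem~\ref{theo:main} and (\ref{eq:tight}), with probability close to one $S_n$ has an aligned
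ordering $\bi$ with $s(\bi)\in[-R,R]^k$. Since $\epsilon$ is arbitrarily small, the first two claims
follow. For each $m\leq k$, the number of $m$-sets with $\lambda(A_S)\geq\gamma_mb-R/b$ is tight. This is
Theorem~\ref{theo:main} with $m$ in place of $k$, and a first moment bound if $m=1$. When all these
numbers are at most $L$, the search keeps each prefix of $\bi$ in turn.
\end{proof}

\subsection{Case $a\leq2$: disjoint minors}

For $a=2$, let $\pi_k$ be the probability that $\sum_{i\in U}V_i^2<\sqrt{|U|/k}$ for all nonempty
$U\subsetneq[k]$. It is positive, since this holds near $k^{-1/2}(1,\dots,1)$. Define
\begin{align*}
  d_n=\begin{cases}
    (k-1)\log b+\log\Big\{\dfrac1{k!\sqrt k}\Big(\dfrac{8\pi k}{2-a}\Big)^{(k-1)/2}\Big\}&\text{if }a<2\;,\\[2ex]
    2(k-1)\log b+\log\Big\{\dfrac{\pi_k\,(2\pi k)^{k/2}}{\sqrt2\,k\,k!\,\Gamma(k/2)}\Big\}&\text{if }a=2\;.
  \end{cases}
\end{align*}

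\begin{theorem}
  \label{theo:small-a}
  Let Assumption~\ref{hypo} hold with $0\leq a\leq2$. Then the points
  $(kb/\bar\gamma)\{\lambda(A_S)-\bar\gamma b\}-d_n$, $|S|=k$, converge to a Poisson process on
  $(-\infty,\infty]$ with mean measure $\rme^{-x}\rmd x$. In particular,
  \begin{align*}
    \frac{kb}{\bar\gamma}\{M_{n,k}(A)-\bar\gamma b\}-d_n\convweak G\;.
  \end{align*}
  Unless $(a,k)=(0,2)$, the processes built from $A$ and $-A$ are asymptotically independent.
\end{theorem}

\paragraph{Comments}
For $A=Z_{[n]}$, the limit of the maximum is due to \cite{FTWY} if $a=2$ and to \cite{JQ} if $k=2$. The
idea of truncating on the smaller minors is also in \cite{FTWY}. With Theorem~\ref{theo:main}, we see
that the coefficient of $\log b$ in the centering is $k-1$, $2(k-1)$ or $0$ according as $a<2$, $a=2$ or
$a>2$.

\begin{proof}[Proof of Theorem~\ref{theo:small-a}]
Let $t_n(x)=\bar\gamma b+\bar\gamma(d_n+x)/(kb)$, so that $t_n(x)^2/(2\sigma^2)=kb^2/2+d_n+x+o(1)$. By
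Proposition~\ref{prop:small-a}, conditionally on $\lambda(Z_{[k]})>t_n(x)$, the matrix $Z_{[k]}/b$
converges in law to a matrix $B_\infty$ with
\begin{align*}
  I_U(B_\infty)=|U|\,\frac{a+2|U|-2}{a+2k-2}\quad(a<2)\;,\qquad
  I_U(B_\infty)=k\Big(\sum_{i\in U}V_i^2\Big)^2\quad(a=2)\;.
\end{align*}
For real $\epsilon$, call a $k\times k$ matrix $\epsilon$-balanced if $I_U<|U|-\epsilon$ for all proper
nonempty sets $U$ of its indices. Let $\pi(\epsilon)$ be the probability that $B_\infty$ is
$\epsilon$-balanced. This function is continuous near $0$, with $\pi(0)=1$ if $a<2$ and $\pi(0)=\pi_k$ if
$a=2$. By (\ref{eq:b}), Proposition~\ref{prop:small-a} and the definition of $d_n$, for small
$|\epsilon|$,
\begin{align}
  \label{eq:first-moment}
  \binom nk\pr\big(\lambda(A_{[k]})>t_n(x)\,,\ A_{[k]}/b\text{ is $\epsilon$-balanced}\big)
  \to\frac{\pi(\epsilon)}{\pi(0)}\,\rme^{-x}\;.
\end{align}

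Fix a small $\epsilon>0$, keep only the $\epsilon$-balanced minors, and consider the joint factorial
moments of the two point processes above a level $x$. Families of disjoint sets give the moments of
independent Poisson processes, by (\ref{eq:first-moment}). Families in which two different sets
intersect are negligible. To see this, list these two sets first and reveal the sets in turn. Suppose
that $S$ brings $r$ new indices, and let $U$ be its old part. If $r=k$, the conditional probability is
$O(n^{-k})$. If $r=0$, we bound it by one. If $0<r<k$, as is the case for the second set, then
$\lambda(\pm Z_S)^2\leq\sigma^2I_S(Z)$ forces
\begin{align*}
  I_S(Z)-I_U(Z)\geq\{r+\epsilon-o(1)\}\,b^2\;.
\end{align*}
The left hand side is a $\chi^2$ variable independent of the past, so this has probability $o(n^{-r})$.
Finally, one set may be used for both signs. Since $\lambda(-B_\infty)=(2-a)/\bar\gamma<\bar\gamma$
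unless $(a,k)=(0,2)$, this has probability $o(n^{-k})$ and is negligible too.

So the truncated processes converge to Poisson processes with the intensity given by
(\ref{eq:first-moment}), independent unless $(a,k)=(0,2)$. By (\ref{eq:cost}), with probability tending
to one all minors are $(-\epsilon)$-balanced. The expected number of those above the level $x$ that we
discarded tends to $\{\pi(-\epsilon)-\pi(\epsilon)\}\rme^{-x}/\pi(0)$. Let $\epsilon\to0$ to conclude.
\end{proof}

\section{The principal minors of a sample covariance matrix}
\label{sec:wishart}

Let $\mathbb X$ be a $p\times n$ matrix of i.i.d.\ copies of a variable $\xi$, where $p=p_n$. The
restricted isometry constant of order $k$ of $\mathbb X/\sqrt p$ is
\begin{align*}
  R_{n,k}=\max\big\{\big|\,|\mathbb Xv|^2/p-1\big|\ :\ |v|=1\;,\ v\text{ has at most $k$ nonzero coordinates}\big\}\;.
\end{align*}

\begin{theorem}
  \label{theo:wishart}
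  Assume that $\esp[\xi]=0$, $\esp[\xi^2]=1$, $\esp[\rme^{c\xi^2}]<\infty$ for some $c>0$, and
  $(\log n)^3/p\to0$. Then $A=(\mathbb X'\mathbb X-pI)/\sqrt p$ satisfies Assumption~\ref{hypo} with
  $a=\esp[\xi^4]-1$, so the results of Section~\ref{sec:max} apply to it. Moreover,
  \begin{align*}
    b\{\sqrt p\,R_{n,k}-\gamma_kb\}&\convweak w_1(G+\log2)+c_k&&\text{if }a>2\;,\\
    \frac{kb}{\bar\gamma}\{\sqrt p\,R_{n,k}-\bar\gamma b\}-d_n&\convweak G+\log2
    &&\text{if }a\leq2\;,\ (a,k)\neq(0,2)\;.
  \end{align*}
\end{theorem}

\paragraph{Comments}
\begin{itemize}
\item The condition on $p$ means $b=o(p^{1/6})$. This is Cram\'er's range for the Gaussian
  approximation of the tail of a single entry of $A$.
\item If $(a,k)=(0,2)$, then $M_{n,2}(A)=M_{n,2}(-A)$ and the term $\log2$ must be dropped.
\item For sparse sign matrices, $\xi=\pm\theta^{-1/2}$ with probability $\theta/2$ each and $\xi=0$
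  otherwise. Then $a=1/\theta-1$, and the cascade appears exactly when $\theta<1/3$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{theo:wishart}]
We use Zaitsev's theorem \cite{Zaitsev}, in the coupling form given by Strassen's theorem. Let
$Y_1,\dots,Y_p$ be independent centered vectors in $\R^D$ such that, for some $\tau>0$, all
$f,u\in\R^D$ and all $j\geq3$,
\begin{align}
  \label{eq:bernstein}
  \big|\esp[\langle Y_l,f\rangle^2\langle Y_l,u\rangle^{j-2}]\big|
  \leq\tfrac12\,j!\,(\tau|u|)^{j-2}\,\esp[\langle Y_l,f\rangle^2]\;.
\end{align}
Then for each $h>0$, their sum can be coupled with a centered Gaussian vector with the same covariance
so that the distance between them exceeds $h$ with probability at most $C_D\exp\{-h/(C_D\tau)\}$, where
$C_D$ depends only on $D$.

Fix $r$. The entries of $A_{[r]}$ form a sum of $p$ independent copies of $Y/\sqrt p$, where
$Y=(\xi_i\xi_j-\mathbf 1_{i=j})_{i\leq j\leq r}$ and the $\xi_i$ are independent copies of $\xi$. The
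coordinates of $Y$ are uncorrelated, with variance $1$ if $i<j$ and $a$ if $i=j$, like those of
$Z_{[r]}$. The variable $|Y|$ has an exponential moment, and the $L^2$ and $L^4$ norms are equivalent on
the finite dimensional space of the variables $\langle Y,f\rangle$. By the Cauchy--Schwarz inequality,
$Y$ satisfies (\ref{eq:bernstein}) with some $\tau_0$, so $Y/\sqrt p$ satisfies it with
$\tau_0/\sqrt p$. Take $\varepsilon_n=(b^3/\sqrt p)^{1/2}\to0$ and $h=\varepsilon_n/b$. The probability
of failure is at most $C_D\exp\{-b^2/(C_D\tau_0\varepsilon_n)\}=o(n^{-r})$, as required.

Finally, $\sqrt p\,R_{n,k}=\max\{M_{n,k}(A),M_{n,k}(-A)\}$, and the maximum of two independent copies of
$G$ has the law of $G+\log2$.
\end{proof}

\section{Further generalizations}
\label{sec:further}

Assumption~\ref{hypo} involves only corners of fixed size, so it is easy to check for other matrices. As
an example, let $\widehat{\mathbb X}$ be obtained by scaling the columns of $\mathbb X$ to unit length,
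a zero column being left as it is.

\begin{proposition}
  Under the conditions of Theorem~\ref{theo:wishart}, the matrix
  $\widehat A=\sqrt p\,(\widehat{\mathbb X}'\widehat{\mathbb X}-I)$ satisfies Assumption~\ref{hypo} with
  $a=0$, whatever the value of $\esp[\xi^4]$.
\end{proposition}

\begin{proof}
Let $A$ be as in Theorem~\ref{theo:wishart}. For a large constant $C$, we have $\|A_{[r]}\|\leq Cb$
outside an event of probability $o(n^{-r})$. Then, for $i\neq j$ in $[r]$, $\widehat A_{ii}=0$ and
\begin{align*}
  \widehat A_{ij}=A_{ij}(1+A_{ii}/\sqrt p)^{-1/2}(1+A_{jj}/\sqrt p)^{-1/2}
  =A_{ij}+O(b^2/\sqrt p)=A_{ij}+o(1/b)\;.\qquad\qedhere
\end{align*}
\end{proof}

Normalizing the columns thus removes both the cascade and the dependence on the kurtosis. For $k=2$,
Theorem~\ref{theo:small-a} is then the known limit law of the coherence \cite{CJ}.

Two regimes are not covered here. One is $k\to\infty$: the ratios (\ref{eq:decreasing}) then approach
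one, and the constants of Step~2 degenerate. The other is $p=O((\log n)^3)$, where higher moments of
$\xi$ should enter the centering. First order results for growing $k$, and for $p$ of order $\log n$,
are given in \cite{DJPY}.

\section{Proof of Lemmas~\ref{lem:global} and~\ref{lem:local}}
\label{sec:lemmas}

Both proofs rely on the case where all reduced columns have the same norm.

\begin{lemma}
  \label{lem:spheres}
  Let $B$ be a symmetric $m\times m$ matrix whose reduced columns are unit vectors. Then
  $\lambda(B)\leq\gamma_m$, with equality only if $B\in\mcb_m$. There is $c>0$ such that
  $\gamma_m-\lambda(B)\geq c\|B-B^*\|^2$ whenever $B$ is close enough to some $B^*\in\mcb_m$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, $B=\pm\sqrt a$ and there is nothing to prove. Let $m\geq2$ and let
$\nu_1\geq\nu_2\geq\cdots$ be the eigenvalues of $B_{[m-1]}$, so that $\nu_1\leq\gamma_{m-1}$. Let
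$y=B_{mm}$, and let $z_i$ be the coordinates of the rest of the last column in an orthonormal eigenbasis
of $B_{[m-1]}$. Using $\sum z_i^2+y^2/a=1$ and (\ref{eq:gamma-delta}), we can write the Schur complement
of $\gamma_m-B$ as
\begin{align}
  \frac{\det(\gamma_m-B)}{\det(\gamma_m-B_{[m-1]})}
  &=\gamma_m-y-\sum_i\frac{z_i^2}{\gamma_m-\nu_i}\nonumber\\
  &=\frac{(y-a\delta_m/2)^2}{a\delta_m}+\sum_iz_i^2\,\frac{\gamma_{m-1}-\nu_i}{\delta_m(\gamma_m-\nu_i)}\;.
  \label{eq:squares}
\end{align}
This is nonnegative, so $\lambda(B)\leq\gamma_m$. If it vanishes, then $y=a\delta_m/2$, hence
$|z|=\zeta_m>0$, and $z$ is an eigenvector of $B_{[m-1]}$ for the eigenvalue $\gamma_{m-1}$. By
induction $B_{[m-1]}\in\mcb_{m-1}$, and so $B\in\mcb_m$.

Now let $B$ be close to $B^*$. The left hand side of (\ref{eq:squares}) is $O(\gamma_m-\lambda(B))$. On
the right hand side, $z_1^2$ and the $\gamma_{m-1}-\nu_i$, $i\geq2$, are bounded away from zero. With
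the induction hypothesis applied to $\gamma_{m-1}-\nu_1$, we get
\begin{align*}
  (y-a\delta_m/2)^2+\|B_{[m-1]}-B^*_{[m-1]}\|^2+\sum_{i\geq2}z_i^2=O(\gamma_m-\lambda(B))\;.
\end{align*}
The same bound holds for $(|z_1|-\zeta_m)^2$, because the last reduced column has norm one. The top
eigenvector is a Lipschitz function of the matrix near $B^*_{[m-1]}$, so the bound holds for
$\|B-B^*\|^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:global}]
Let $v$ be a unit top eigenvector of $B$ and put $u_j=v_j^2$. Permute the indices so that
$u_1\geq\dots\geq u_k$. Let $r_j$ be the norm of the $j$-th reduced column and $U_j=u_1+\dots+u_j$. By
(\ref{eq:h}),
\begin{align*}
  \lambda(B)\leq F(u,r)=\sum_{j=1}^kr_j\,\omega_j(u)\;,\qquad
  \omega_j(u)=\sqrt{au_j^2+4u_jU_{j-1}}\;.
\end{align*}
The pair $(u,r)$ belongs to the compact set defined by $u_1\geq\dots\geq u_k\geq0$, $U_k=1$ and
\begin{align}
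  \label{eq:constraints}
  r_1^2+\dots+r_m^2\leq m\;,\qquad 1\leq m\leq k\;.
\end{align}
We claim that every maximizer of $F$ on this set has $r_1=\dots=r_k=1$. This implies the lemma. Indeed,
by (\ref{eq:h}) and Lemma~\ref{lem:spheres}, $\sum_j\omega_j(u)\leq\gamma_k$ for all $u$, so
$F\leq\gamma_k$. If $\lambda(B)=\gamma_k$, the pair built from $B$ is a maximizer. Then $B$ has unit
reduced columns, and $B\in\mcb_k$ by Lemma~\ref{lem:spheres}.

Let now $(u,r)$ be a maximizer. First, $u_k>0$. Otherwise let $u_l>0=u_{l+1}$. Setting $r_{l+1}=1$ and
$r_j=0$ for $j>l+1$ respects (\ref{eq:constraints}) and does not change $F$. Now multiply $u$ by $1-s$ and
put the mass $s$ at $l+1$. This loses $O(s)$ and gains at least $2\sqrt{s(1-s)}$, a contradiction for
small $s$. So all the $\omega_j$ are positive, and $r_j\geq0$. Call $m$ \emph{tight} if
(\ref{eq:constraints}) is an equality, and count $0$ as tight. The index $k$ is tight, since otherwise
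$r_k$ could be increased.

Next, $u_l>u_{l+1}$ at every tight $l$ with $0<l<k$. Indeed, tightness gives $r_l\geq1\geq r_{l+1}$. If
$u_l=u_{l+1}$, then $\omega_{l+1}>\omega_l$. A small rotation of $(r_l,r_{l+1})$ which decreases $r_l$
respects (\ref{eq:constraints}), and it changes $F$ at the rate
$r_l\omega_{l+1}-r_{l+1}\omega_l>0$. This is impossible.

Finally, suppose that $l<m$ are consecutive tight indices with $m-l\geq2$, and let $J=\{l+1,\dots,m\}$.
The vector $(r_j)_{j\in J}$ can move freely, locally, on the sphere of radius $\sqrt{m-l}$. So it is
proportional to $(\omega_j)_{j\in J}$, and it can be kept so when $u$ is slightly changed. The
contribution of $J$ to $F$ is then the square root of
\begin{align*}
  (m-l)\sum_{j\in J}\omega_j^2=(m-l)\Big\{2(U_m^2-U_l^2)+(a-2)\sum_{j\in J}u_j^2\Big\}\;.
\end{align*}
Move a small mass from $u_m$ to $u_{l+1}$. By the two previous paragraphs, $u$ remains nonincreasing and
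nonnegative. The $\omega_j$ with $j\notin J$ do not change, nor do $U_l$ and $U_m$, while
$\sum_{j\in J}u_j^2$ strictly increases. Since $a>2$, so does $F$, a contradiction. Hence all indices are
tight, which is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Write $X_j=b\,r_j\theta_j$ with $|\theta_j|=1$, and let
$f_m(r,\theta)=\lambda(B(r_1\theta_1,\dots,r_m\theta_m))$. Then
\begin{align*}
  s_m=b^2\{f_m(r,\theta)-\gamma_m\}\;,\qquad E_j=b^2(r_j-1)\frac{r_j+1}2\;,\qquad g_j=b(\theta_j-x_j^*)\;.
\end{align*}
The function $f_m$ is smooth near $(\mathbf 1,x^*)$, because $\gamma_m$ is a simple eigenvalue. By
Lemma~\ref{lem:spheres}, $f_m(\mathbf1,\cdot)$ attains its maximum $\gamma_m$ at $x^*$, so its gradient
vanishes there. Hence $|f_m(r,\theta)-\gamma_m|\leq C\sum_j(|r_j-1|+|\theta_j-x_j^*|^2)$, which is the
second bound.

Let $v^{(j)}$ be the unit top eigenvector of $B^*_{[j]}$. Up to sign, the first $j$ coordinates of
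$v^{(k)}$ form the vector $(\prod_{m=j+1}^k\tau_m)^{1/2}v^{(j)}$. First order perturbation theory and
(\ref{eq:identities}) give, with $\gamma_0=0$,
\begin{align*}
  \frac{\partial f_k}{\partial r_j}(\mathbf1,x^*)=\langle x_j^*,h_j(v^{(k)})\rangle
  =(\gamma_j-\tau_j\gamma_{j-1})\prod_{m=j+1}^k\tau_m=w_j\;.
\end{align*}
By the mean value theorem in $r$ and Lemma~\ref{lem:spheres}, if $\|B/b-B^*\|<\epsilon$, then
\begin{align*}
  f_k(r,\theta)-\gamma_k\leq\sum_{j=1}^kw_j(r_j-1)+C\epsilon\sum_{j=1}^k|r_j-1|
  -c_0\sum_{j=1}^k|\theta_j-x_j^*|^2\;,
\end{align*}
where $C$ and $c_0$ do not depend on $\epsilon$. Multiply by $b^2$ and use
$b^2(r_j-1)=E_j\{1+O(\epsilon)\}$. For small $\epsilon$ this is the first bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni. \emph{An Introduction to Random Matrices}.
Cambridge University Press, 2010.

\bibitem{BK} A.~Bovier and I.~Kurkova. Derrida's generalised random energy models 1: models with finitely
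many hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:439--480, 2004.

\bibitem{CJ} T.~T. Cai and T.~Jiang. Limiting laws of coherence of random matrices with applications to
testing covariance structure and construction of compressed sensing matrices. \emph{Ann. Statist.},
39:1496--1525, 2011.

\bibitem{CJL} T.~T. Cai, T.~Jiang and X.~Li. Asymptotic analysis for extreme eigenvalues of principal
minors of random matrices. \emph{Ann. Appl. Probab.}, 31:2953--2990, 2021.

\bibitem{DFS} Y.~Demichel, A.~K. Ferm\'in and P.~Soulier. The diameter of a random elliptical cloud.
arXiv:1407.6312, 2014.

\bibitem{DJPY} Z.~Dong, T.~Jiang, T.~Pham and J.~Yao. Extreme principal minors of Wishart and deformed GOE
matrices. arXiv:2608.13154, 2026.

\bibitem{FTWY} R.~Feng, G.~Tian, D.~Wei and D.~Yao. Principal minors of Gaussian orthogonal ensemble.
arXiv preprint, 2022.

\bibitem{HKF} J.~Hu, S.~Keita and K.~Fu. Extreme eigenvalues of principal minors of random matrices with
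moment conditions. \emph{J. Korean Statist. Soc.}, 2023.

\bibitem{JQ} T.~Jiang and Y.~Qi. Largest eigenvalues of principal minors of deformed Gaussian orthogonal
ensembles and Wishart matrices. arXiv preprint, 2024.

\bibitem{MWA} B.~Moghaddam, Y.~Weiss and S.~Avidan. Spectral bounds for sparse PCA: exact and greedy
algorithms. \emph{Advances in Neural Information Processing Systems}, 18, 2005.

\bibitem{Ruelle} D.~Ruelle. A mathematical reformulation of Derrida's REM and GREM. \emph{Comm. Math.
Phys.}, 108:225--239, 1987.

\bibitem{Zaitsev} A.~Yu. Zaitsev. On the Gaussian approximation of convolutions under multidimensional
analogues of S.~N. Bernstein's inequality conditions. \emph{Probab. Theory Related Fields}, 74:535--566,
1987.

\end{thebibliography}

\end{document}
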